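\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autgr}{\operatorname{Aut}_{\mathrm{gr}}}
\newcommand{\UAut}{\operatorname{UAut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\UPic}{\operatorname{UPic}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
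\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hone}{\operatorname{HH}^1}
\newcommand{\HH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Mat}{\mathcal O_{\lambda,\mathbf p}(M_n(\kk))}

\title[Lifting automorphisms from the center]{Lifting automorphisms from the center: regular PI algebras and quantum matrices at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16W20; Secondary 16T20, 16H10, 16E65, 16E40}
\keywords{Quantum matrix algebra, root of unity, automorphism group, Picard group, discriminant, derivation}

\begin{document}

\begin{abstract}
An automorphism of an algebra finite over its center preserves the center and the discriminant. We prove a converse, in characteristic zero, for all noetherian connected graded PI algebras of finite global dimension that are generated in degree one. Every unipotent automorphism of the center preserving the discriminant divisor lifts uniquely to a unipotent Morita self-equivalence. Every derivation tangent to this divisor lifts to a derivation, uniquely up to inner ones. The center and the divisor also decide whether the algebra has a nontrivial unipotent automorphism.
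For multiparameter quantum $n\times n$ matrices at roots of unity, this identifies the Picard group and the first Hochschild cohomology with commutative objects for every $n$, and the full automorphism group for $n=2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix an algebraically closed field $\kk$ of characteristic zero and an integer $n\ge2$. Choose $\lambda\in\kk^*$ and scalars $p_{ij}\in\kk^*$ with $p_{ii}=p_{ij}p_{ji}=1$. The algebra $\Mat$ of Artin, Schelter and Tate \cite{AST} has generators $x_{ij}$ of degree one, $1\le i,j\le n$, subject to
\begin{equation}\label{eq:relations}
x_{lm}x_{ij}=
\begin{cases}
p_{li}p_{jm}x_{ij}x_{lm}+(\lambda-1)p_{li}x_{im}x_{lj},&l>i,\ m>j,\\
\lambda p_{li}p_{jm}x_{ij}x_{lm},&l>i,\ m\le j,\\
p_{jm}x_{ij}x_{lm},&l=i,\ m>j.
\end{cases}
\end{equation}
The choice $\lambda=q^{-2}$, $p_{ij}=q$ for $i>j$, gives $\mathcal O_q(M_n(\kk))$. We write $\HH$ for the torus of row and column scalings and $\tau$ for transposition.

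Away from roots of unity these algebras are rigid. Yakimov \cite{Yak} proved the conjecture of Launois and Lenagan \cite{LL} that $\Aut(\mathcal O_q(M_n(\kk)))=\HH\rtimes\langle\tau\rangle$; the case $n=2$ is due to Alev and Chamarie \cite{AC}. Jin \cite{Jin} found the graded automorphism group for all $\lambda\ne1$ and all $\mathbf p$. It contains $\HH$ with index at most two. Using a theorem of Goodearl and Yakimov \cite{GY}, he showed that it is the whole automorphism group when the parameters generate a torsion-free group. Derivations for generic parameters were computed in \cite{LL2,LLO}.

Goodearl and Yakimov \cite[Section~1]{GY} posed the problem of treating roots of unity. The main tool there is the discriminant of Ceken, Palmieri, Wang and Zhang \cite{CPWZ1,CPWZ2}. It gives a necessary condition on the action of an automorphism on the center, and is effective when that condition forces the automorphism to be graded. Gaddis and Lamkin \cite{GL} used it in this way for $n=2$ when the center is a polynomial ring. They also showed that $\Aut(\mathcal O_q(M_n(\kk)))$ contains a free product at a root of unity, but did not determine this group, even for $n=2$. Automorphisms acting trivially on the center are studied in \cite{CGWZ,WY}.

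We address the converse question: which symmetries of the center come from the algebra? Call $A$ a \emph{regular PI algebra} if it is a noetherian connected graded PI algebra of finite global dimension, generated in degree one. Let $Z$ be its center, and let $\Delta$ be the finite set of height one primes $\pp\subset Z$ at which $A_\pp$ is not Azumaya. These are the components of the discriminant divisor of $A$ over $Z$. An automorphism of a graded algebra is \emph{unipotent} if it changes each homogeneous element only by terms of higher degree. Such automorphisms form a group $\UAut$. Put
\begin{align*}
\UAut(Z,\Delta)&=\{\psi\in\UAut(Z):\psi(\pp)=\pp\text{ for all }\pp\in\Delta\},\\
\Der(Z,\Delta)&=\{\xi\in\Der(Z):\xi(\pp)\subseteq\pp\text{ for all }\pp\in\Delta\}.
\end{align*}
The group $\Aut(A)$ embeds in the group $\Pic(A)$ of invertible bimodules, that is, of self-equivalences of the module category. With $\mm=A_{\ge1}$, call $P\in\Pic(A)$ \emph{unipotent} if $\mm P=P\mm$ and $\bigoplus_i\mm^iP/\mm^{i+1}P\cong A$ as graded bimodules. These bimodules form a subgroup $\UPic(A)\supseteq\UAut(A)$.

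\begin{theorem}\label{thm:main}
Let $A$ be a regular PI algebra.

{\rm(1)} The action on the center is an isomorphism $\UPic(A)\to\UAut(Z,\Delta)$.

{\rm(2)} Restriction is an isomorphism of Lie algebras $\Hone(A)\to\Der(Z,\Delta)$.

{\rm(3)} One has $\UAut(A)\ne1$ if and only if $\UAut(Z,\Delta)\ne1$. This holds if and only if $\Der(Z,\Delta)$ contains a nonzero homogeneous locally nilpotent derivation of positive degree.
\end{theorem}

No condition appears in codimension two or more, although that is where $Z$ is singular and where much of the non-Azumaya locus lies. For PI skew polynomial rings, a criterion for all automorphisms to be affine is given in \cite[Theorem~3.1]{CPWZ2}, and the authors ask for versions that apply to other algebras. Part (3) is such a version. For quantum matrices we obtain the following.

\begin{theorem}\label{thm:matrices}
Let $A=\Mat$, where $\lambda\ne1$ and all $p_{ij}$ are roots of unity.

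{\rm(1)} For every $n\ge2$ and every $r>n^2$,
\[
\Out(M_r(A))\cong\Pic(A)\cong\UAut(Z,\Delta)\rtimes\Autgr(A),\qquad \Hone(A)\cong\Der(Z,\Delta).
\]

{\rm(2)} One has $\Aut(A)=\Autgr(A)$ if and only if $\UAut(Z,\Delta)=1$.

{\rm(3)} If $n=2$, then $\Aut(A)=\Pic(A)\cong\UAut(Z,\Delta)\rtimes\Autgr(A)$.
\end{theorem}

For $\mathcal O_q(M_n(\kk))$ with $q$ of odd order $\ell\ge3$, the set $\Delta$ is empty, so every unipotent automorphism and every derivation of the center lifts; see Corollary~\ref{cor:single}. The automorphism group then contains $\UAut(\kk[u_1,\dots,u_n])$; see Example~\ref{ex:polynomial}. This is why we seek an answer in commutative terms rather than a list of generators. For $n\ge3$ we do not know whether the inclusion $\Aut(A)\subseteq\Pic(A)$ is always an equality. In that range we therefore determine the automorphisms of $M_r(A)$ and of the module category, but in general not those of $A$ itself.

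The shape of Theorem~\ref{thm:main} is suggested by work on Weyl algebras: the conjecture of Belov-Kanel and Kontsevich \cite{BK}, its form for Picard groups studied by Dodd \cite{Dodd}, and Bavula's analysis of restriction to the center in prime characteristic \cite{Bav}.

Our method is different. In Section~\ref{sec:automorphisms} we join an automorphism of $Z$ to the identity by the usual scaling family. This gives two maximal orders over $Z[t]$, linked by a reflexive bimodule. A depth argument familiar from noncommutative resolutions \cite{IW} shows that the bimodule has no self-extensions as a left module. It therefore has a connection; this step is borrowed from Keller, Murfet and Van den Bergh \cite{KMV}. The connection carries invertibility from $t=0$ to all $t$. Section~\ref{sec:derivations} treats derivations. Section~\ref{sec:free} passes from bimodules to automorphisms, using an idea of Flenner and Zaidenberg \cite{FZ} for part (3). Theorem~\ref{thm:matrices} is proved in Section~\ref{sec:matrices}, and examples follow in Section~\ref{sec:examples}.

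All maps are $\kk$-linear and all bimodules are $\kk$-central. We abbreviate ``maximal Cohen--Macaulay'' to MCM.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Regular PI algebras}
Until the end of Section~\ref{sec:free}, $A$ is a regular PI algebra with center $Z$. We use the following known facts.
\begin{enumerate}
\item[(F1)] $A$ is a domain and a maximal order, $Z$ is a normal affine domain, and $A$ is a finitely generated MCM $Z$-module \cite{SZ}.
\item[(F2)] For every prime $\qq\subset Z$, the global dimension of $A_\qq$ is the height of $\qq$ \cite{SZ,BH}.
\item[(F3)] Finitely generated projective $A$-modules are stably free, and graded ones are free \cite[Chapter~12]{MR}.
\item[(F4)] If $\pp$ has height one, then $A_\pp$ is a principal left and right ideal domain whose fractional two-sided ideals are the powers of its radical \cite[Section~18]{Rei}.
\item[(F5)] On a connected graded normal affine domain, every divisor is linearly equivalent to a homogeneous one. Localization at the irrelevant ideal does not change the class group \cite[Section~10]{Fos}.
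\end{enumerate}
These also apply to the regular PI algebra $A[t]$. Write $K=\Frac Z$, $Q=K\otimes_ZA$ and $\nn=Z_{\ge1}$.

A finitely generated reflexive $A$-module is the kernel of a map between free modules of finite rank. By (F1), it is reflexive over $Z$, and so is the intersection of its localizations at height one primes. The primes in $\Delta$ are homogeneous, since the connected group $\kk^*$ permutes this finite set.

\begin{lemma}\label{lem:line}
Let $L$ be a field of characteristic zero and let $\Lambda$ be an Azumaya $L[s]$-algebra which is a domain. Then $\Lambda\cong Q_0[s]$ over $L[s]$ for a central division $L$-algebra $Q_0$.
\end{lemma}
\begin{proof}
The Brauer groups of $L$ and $L[s]$ coincide \cite[Section~7]{AG}. So $\Lambda$ is the endomorphism ring of a finitely generated projective module over some $Q_0[s]$. This module is free, because $Q_0[s]$ is a principal ideal domain. It has rank one because $\Lambda$ is a domain.
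\end{proof}

\subsection{Invertible bimodules}
Each $P\in\Pic(A)$ defines $\psi_P\in\Aut(Z)$ by $pz=\psi_P(z)p$. The map $P\mapsto\psi_P$ is a homomorphism. Since the Azumaya property is Morita invariant, $\psi_P$ permutes $\Delta$.

For $\phi\in\Aut(A)$, let $A_\phi$ be $A$ with its right action twisted by $\phi$. The units of $A$ are scalars, so $\phi\mapsto A_\phi$ identifies $\Aut(A)$ with the subgroup of invertible bimodules that are free on the left.

Let $\Pic_0(A)$ be the subgroup defined by $\mm P=P\mm$. As $\mm$ is the only prime over $\nn$, this condition is equivalent to $\psi_P(\nn)=\nn$. An invertible bimodule has rank one on both sides, so $\dim P/\mm P=1$ by (F3). Let $P\in\Pic_0(A)$ and choose $p\in P\setminus\mm P$. Then $P/\mm^iP$ is free on $p$ over $A/\mm^i$, on either side. Hence there is a unique $g_P\in\Autgr(A)$ with
\[
pa\equiv g_P(a)p\pmod{\mm^{i+1}P},\qquad a\in A_i.
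\]
It does not depend on $p$. The map $P\mapsto g_P$ is a homomorphism which is the identity on $\Autgr(A)$ and has kernel $\UPic(A)$. Thus
\begin{equation}\label{eq:split}
\Pic_0(A)=\UPic(A)\rtimes\Autgr(A).
\end{equation}
For $z\in Z_i$ we have
\begin{equation}\label{eq:leading}
\psi_P(z)\equiv g_P(z)\pmod{Z_{\ge i+1}}.
\end{equation}
In particular, $\psi_P$ is unipotent when $P$ is. A unipotent automorphism preserves lowest terms, so it fixes any homogeneous prime that it sends to a homogeneous prime. This defines the homomorphism in Theorem~\ref{thm:main}(1).

\begin{lemma}\label{lem:injective}
The homomorphism $\UPic(A)\to\UAut(Z,\Delta)$ is injective.
\end{lemma}
\begin{proof}
Let $P$ be unipotent with $\psi_P=\mathrm{id}$. By the Skolem--Noether theorem, $K\otimes_ZP\cong Q$ as bimodules. So $P$ is isomorphic to a fractional ideal $I\subset Q$.

If $\pp$ is a nonhomogeneous height one prime, then $A_\pp$ is Azumaya and $I_\pp$ is a power of $\pp A_\pp$. By (F5), we may multiply $I$ by an element of $K^*$ so that $I_\pp=A_\pp$ for all such $\pp$. After a further multiplication by a homogeneous element of $Z$, we have $I\subseteq A$. At a homogeneous height one prime, $I_\pp$ is stable under the grading action of $\kk^*$ by (F4). Hence $I=\bigcap_\pp I_\pp$ is graded.

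By (F3), $I$ is free on a homogeneous element. So $P\cong A_g$ for some $g\in\Autgr(A)$, and $g=g_P=\mathrm{id}$.
\end{proof}

\section{Lifting automorphisms}\label{sec:automorphisms}

Put $B=A[t]$, $C=Z[t]$ and $\partial=d/dt$. A \emph{connection} on a left $B$-module $M$ is a linear map $\nabla:M\to M$ such that
\[
\nabla(bm)=\partial(b)m+b\nabla(m).
\]
Connections on right $B$-modules and on $C$-modules are defined in the same way.

\begin{lemma}\label{lem:rigid}
Let $M$ be a finitely generated reflexive left $B$-module such that $\End_B(M)$ is MCM over $C$. Then $M$ has a connection.
\end{lemma}
\begin{proof}
We first show that $\Ext^1_B(M,M)=0$. Otherwise, localize at a minimal prime $\qq\subset C$ of its support. The module $M$ is a second syzygy, so by (F2) it is projective at primes of height at most two. Thus $\qq$ has height at least three. A presentation $0\to\Omega\to B^a\to M\to0$ gives
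\[
0\to\End_B(M)\to M^a\to\Hom_B(\Omega,M)\to\Ext^1_B(M,M)\to0.
\]
At $\qq$, the first three terms have depth at least $3$, $2$ and $1$, respectively. By the depth lemma, the image of $M^a$ has depth at least $2$, and the last term has depth at least $1$. This is impossible for a nonzero module of finite length.

The formula $b(m,m')=(bm,\,bm'+\partial(b)m)$ makes $M\oplus M$ into an extension of $M$ by $M$. It splits, and a splitting has the form $m\mapsto(m,\nabla m)$ for a connection $\nabla$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $M$ be a finitely generated reflexive left $B$-module with a connection.

{\rm(1)} The $A$-module $M/tM$ is reflexive.

{\rm(2)} If $M/tM$ is a projective generator over $A$, then $M$ is a projective generator over $B$.
\end{lemma}
\begin{proof}
In characteristic zero, a $\partial$-stable ideal of $C$ or $B$ has the form $I[t]$. The annihilator of a module with a connection is $\partial$-stable. Hence a finitely generated $C$-module $E$ with a connection has two properties.
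\begin{enumerate}
\item[(a)] If $E=tE$, then $E=0$. Indeed, its support has the form $W\times\mathbb A^1$ and misses $t=0$.
\item[(b)] $E$ has no $t$-torsion. Indeed, $t^je=0$ implies $t^{j+1}\nabla e=0$, so the $t$-power torsion submodule has a connection. Its annihilator is $\partial$-stable and contains a power of $t$, so it is $C$.
\end{enumerate}

Let $N$ be a finitely generated left or right $B$-module with a connection, and put $E^i(N)=\Ext^i_B(N,B)$. The connection lifts to a resolution of $N$ by free modules of finite rank: one chooses lifts on bases and extends by the Leibniz rule. The formula $(\nabla f)(x)=\partial(f(x))-f(\nabla x)$ then gives a connection on each $E^i(N)$. By (b), $t$ is regular on $N$ and on all $E^i(N)$. The sequence $0\to B\xrightarrow{t}B\to A\to0$ therefore yields
\begin{equation}\label{eq:basechange}
E^i(N)/tE^i(N)\cong\Ext^i_B(N,A)\cong\Ext^i_A(N/tN,A).
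\end{equation}

(1) Take $N=M^*=E^0(M)$ and $i=0$. Then $M/tM$ is the dual of the $A$-module $N/tN$, so it is reflexive.

(2) By \eqref{eq:basechange} and (a), $E^i(M)=0$ for $i>0$. Since $M$ has finite projective dimension, it is projective. Its trace ideal is $\partial$-stable, because
\[
\partial(f(m))=(\nabla f)(m)+f(\nabla m),\qquad f\in M^*,\ m\in M.
\]
So this ideal has the form $I[t]$. By \eqref{eq:basechange} with $i=0$, $I$ is the trace ideal of $M/tM$. Thus $I=A$, and $M$ is a generator.
\end{proof}

\begin{proposition}\label{prop:family}
Let $\Psi$ be a $\kk[t]$-automorphism of $C$ which is the identity modulo $t$ and preserves $\pp[t]$ for each $\pp\in\Delta$. Then $\Psi$ is induced by an invertible $B$-bimodule.
\end{proposition}
\begin{proof}
Let $B'$ be the ring $B$, made into a $C$-algebra through $\Psi^{-1}$. It suffices to find a $C$-central invertible $(B,B')$-bimodule. The algebra $B'$ is a maximal order and is MCM over $C$. Moreover, $B'/tB'=A$ as $Z$-algebras, and $B'$ is Azumaya at all height one primes other than the $\pp[t]$ with $\pp\in\Delta$.

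\textbf{Step 1: A common division ring.}
The domain $K\otimes_ZB'$ is Azumaya over $K[t]$, and its fiber at $t=0$ is $Q$. By Lemma~\ref{lem:line}, it is isomorphic to $Q[t]$ over $K[t]$. Modulo $t$, this isomorphism is a $K$-automorphism of $Q$, which we may arrange to be the identity. Thus we may assume that $B'\subset Q[t]$, that $KB'=Q[t]$, and that evaluation at $t=0$ maps $B'$ onto $A$.

\textbf{Step 2: A reflexive bimodule.}
Put
\[
M=\{x\in Q[t]:xB'\subseteq B\}.
\]
This is a $(B,B')$-bimodule contained in $B$. It contains a nonzero element of $Z$, since $B'$ is finite over $C$. As a left $B$-module it is the dual of the right $B$-module $B'B$, so it is reflexive. Its image $M_0$ at $t=0$ is a nonzero two-sided ideal of $A$. Set
\[
J=\{x\in Q:xM_0\subseteq A\},\qquad \mathcal P=(JM)^{**}\subset Q[t],
\]
where the double dual is taken as a left $B$-module. Then $K\mathcal P=Q[t]$ and $\mathcal PB'=\mathcal P$. The endomorphisms of the left module $\mathcal P$ are the right multiplications by elements of an order containing $B'$. By maximality, this order is $B'$. So $\mathcal P$ has a connection, by Lemma~\ref{lem:rigid}.

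\textbf{Step 3: The special fiber.}
By Lemma~\ref{lem:transport}(1), $\mathcal P/t\mathcal P$ is reflexive. In particular it is torsion-free, so evaluation at $t=0$ embeds it in $Q$. Let $\pp$ be a height one prime of $Z$, and localize at $Z\setminus\pp$. By (F4), there is $g\in Q^*$ with
\[
J_\pp=gA_\pp=A_\pp g,\qquad g(M_0)_\pp=A_\pp.
\]
Since $g$ normalizes $A_\pp[t]$, the module $(JM)_\pp=gM_\pp$ is already reflexive. Hence $\mathcal P_\pp=gM_\pp$ and $(\mathcal P/t\mathcal P)_\pp=A_\pp$. As this holds for every $\pp$, we get $\mathcal P/t\mathcal P=A$.

By Lemma~\ref{lem:transport}(2), $\mathcal P$ is a projective generator. Its endomorphism ring is $B'$, so it is invertible.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:injective}, only surjectivity remains. Let $\psi\in\UAut(Z,\Delta)$. For $z\in Z_i$, write $\psi(z)=\sum_{j\ge0}z_{i+j}$ in homogeneous components, and put
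\[
\Psi(z)=\sum_{j\ge0}t^jz_{i+j}.
\]
Over $\kk[t^{\pm1}]$, this is the conjugate of $\psi$ by the grading action. So $\Psi$ is a $\kk[t]$-automorphism of $C$, whose inverse is obtained from $\psi^{-1}$ in the same way. It is the identity at $t=0$ and equals $\psi$ at $t=1$. It preserves $\pp[t]$ for $\pp\in\Delta$, because $\pp$ is homogeneous.

Let $\mathcal P$ be given by Proposition~\ref{prop:family}. Then $P=\mathcal P/(t-1)\mathcal P$ is an invertible $A$-bimodule with $\psi_P=\psi$. Since $\psi(\nn)=\nn$, it lies in $\Pic_0(A)$. By \eqref{eq:leading}, $g_P$ is the identity on $Z$. Hence $P\otimes_AA_{g_P^{-1}}$ is unipotent and induces $\psi$.
\end{proof}

\section{Lifting derivations}\label{sec:derivations}

In codimension two we use the structure theory of Artin \cite{Art} and of Reiten and Van den Bergh. An order is \emph{tame} if it is reflexive and is hereditary at each height one prime.

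\begin{theorem}[{\cite[Chapter~5]{RV}}]\label{thm:RV}
Let $R$ be a two-dimensional complete normal local domain whose residue field $L$ is algebraically closed of characteristic zero. A tame order with center $R$ and global dimension two is Morita equivalent over $R$ to a crossed product $S*G$. Here $S=L[[x,y]]$, the group $G\subset\operatorname{GL}_2(L)$ is finite, $R=S^G$, and the cocycle takes values in $L^*$.
\end{theorem}

\begin{lemma}\label{lem:codim-two}
If $\qq\subset Z$ has height two, restriction maps $\Hone(A)_\qq$ isomorphically onto $\Der(Z,\Delta)_\qq$.
\end{lemma}
\begin{proof}
Let $R$ be the completion of the strict henselization of $Z_\qq$, and put $\Lambda=R\otimes_ZA$. A derivation $Z\to R$ extends uniquely to $R$. A derivation $A\to\Lambda$ sends $Z$ into $R$, so it extends uniquely to $\Lambda$. By flatness,
\[
R\otimes_Z\Hone(A)=\Hone(\Lambda),\qquad R\otimes_Z\Der(Z)=\Der(R).
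\]
The submodule $R\otimes_Z\Der(Z,\Delta)$ consists of the derivations that preserve the height one primes at which $\Lambda$ is not Azumaya. By faithful flatness, it suffices to prove the assertion for $\Lambda$. This assertion is Morita invariant.

By (F1) and (F2), $\Lambda$ is tame of global dimension two. So we may replace it by $S*G=\bigoplus_gSu_g$ as in Theorem~\ref{thm:RV}. We may also assume that the values of the cocycle are roots of unity. The $u_g$ then span a separable $\kk$-algebra. Hence every class in $\Hone(S*G)$ contains a derivation $\delta$ with $\delta(u_g)=0$ for all $g$.

For $a\in S$, write $\delta(a)=\sum_g\delta_g(a)u_g$. The identity $\delta(ab)=\delta(ba)$ gives
\[
\delta_g(a)(g(b)-b)=\delta_g(b)(g(a)-a).
\]
So for $g\ne1$ there is a unique $c_g\in\Frac S$ with $\delta_g(a)=c_g(g(a)-a)$. Put $c=\sum_{g\ne1}c_gu_g$. Since $\delta$ commutes with conjugation by each $u_h$, uniqueness shows that $c$ commutes with each $u_h$. In particular, $g(c_g)=c_g$.

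We claim that $c_g\in S$. Choose coordinates with $g(x)=\zeta x$, $g(y)=\zeta'y$ and $\zeta\ne1$. Then $c_gx\in S$. If $\zeta'\ne1$, then also $c_gy\in S$, and the claim follows. If $\zeta'=1$, then $c_gx$ lies in the $\zeta$-eigenspace of $g$, which is contained in $xS$. This proves the claim.

Subtracting the inner derivation $[c,-]$, we may assume that $\delta|_S=\delta_1\in\Der(S)^G$. Conversely, every element of $\Der(S)^G$ extends to $S*G$. Restriction $\Der(S)^G\to\Der(R)$ is injective, so it remains to find its image.

A derivation $\xi$ of $R$ extends uniquely to a $G$-invariant derivation of $\Frac S$. The extension is regular at height one primes that are unramified over $R$. At a prime with ramification index $e>1$, the uniformizers are related by $\pi=v\varpi^e$ with $v$ a unit. There the extension is regular exactly when $\pi$ divides $\xi(\pi)$. Thus the image consists of the derivations preserving the branch primes of $S/R$. These are precisely the height one primes at which $S*G$ is not Azumaya.
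\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(2)]
If $\dim Z\le1$, then $A=Z$ by Tsen's theorem. Assume $\dim Z\ge2$. By Lemma~\ref{lem:codim-two}, restriction defines a map $\Hone(A)\to\Der(Z,\Delta)$ which is bijective at all primes of height at most two. It clearly respects brackets. Consider
\[
0\to A/Z\to\Der(A)\to\Hone(A)\to0.
\]
The reduced trace makes $A/Z$ a direct summand of $A$, so it is MCM. A finite presentation of $A$ exhibits $\Der(A)$ as the kernel of a $Z$-linear map $A^a\to A^b$. At a prime of height at least three, these two modules thus have depth at least $3$ and $2$. Therefore $\Hone(A)$ has depth at least $2$ there.

The kernel of restriction is supported in height at least three, so it is zero. At a minimal prime of the support of the cokernel, $\Der(Z,\Delta)$ has depth at least $1$, being torsion-free. By the depth lemma the cokernel would have positive depth there, which is impossible.
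\end{proof}

\section{From bimodules to automorphisms}\label{sec:free}

We will use the following observation twice. Let $\eta$ be a locally finite derivation of a finitely generated graded algebra, and suppose that its top homogeneous component $\xi$ has positive degree. Then $\xi$ is locally nilpotent. Indeed, for $a$ homogeneous, $\xi^j(a)$ is the component of $\eta^j(a)$ in degree $\deg a+j\deg\xi$, while the degrees of the $\eta^j(a)$ are bounded.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(3)]
If $\UAut(A)\ne1$, then $\UAut(Z,\Delta)\ne1$ by Lemma~\ref{lem:injective}.

Next let $\mathrm{id}\ne\psi\in\UAut(Z,\Delta)$, and let $\epsilon$ be the Euler derivation of $Z$. Then $\psi\epsilon\psi^{-1}$ is locally finite and lies in $\Der(Z,\Delta)$. It differs from $\epsilon$ by components of positive degree. The difference is nonzero, since $\psi$ is not graded. So its top component is locally nilpotent of positive degree. This component preserves the homogeneous primes in $\Delta$.

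Finally, let $0\ne\xi\in\Der(Z,\Delta)$ be locally nilpotent and homogeneous of positive degree. Put $L=\Frac(\ker\xi)$, and choose $s\in Z$ with $\xi(s)\ne0=\xi^2(s)$. Inverting the nonzero elements of $\ker\xi$ turns $Z$ into $L[s]$. Every nonzero $\xi$-stable ideal contains such an element, so no prime of $\Delta$ survives. By Lemma~\ref{lem:line}, the same localization turns $A$ into $Q_0[s]$.

The derivation $\delta=\xi(s)\,d/ds$ of $Q_0[s]$ is locally nilpotent and extends $\xi$. As $A$ is finitely generated, $f\delta(A)\subseteq A$ for some nonzero $f\in\ker\xi$. Then $f\delta$ is a locally nilpotent derivation of $A$. Its top component has positive degree, because its restriction to $Z$ is $f\xi$. This component is locally nilpotent, and its exponential is a nontrivial element of $\UAut(A)$.
\end{proof}

The next proposition gives a case in which all the lifts in Theorem~\ref{thm:main}(1) are automorphisms.

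\begin{proposition}\label{prop:free}
Suppose that a finite abelian group $O\subset\Autgr(A)$ acts trivially on $Z$ and has commutative fixed ring. Then
\[
\UAut(A)=\UPic(A)\cong\UAut(Z,\Delta).
\]
\end{proposition}
\begin{proof}
Put $F=A^O$. It is a $Z$-module summand of $A$, hence MCM. For a height one prime $\pp\subset Z$, the skew group ring $A_\pp*O$ is hereditary, and so is its corner $F_\pp$. By Serre's criterion, $F$ is a normal domain.

Let $P\in\UPic(A)$ and $g\in O$. Twisting both actions on $P$ by $g$ gives a unipotent bimodule with the same action on $Z$. By Lemma~\ref{lem:injective}, there is a linear bijection $g_*:P\to P$ with
\[
g_*(apb)=g(a)g_*(p)g(b).
\]
It is unique up to a central unit, that is, up to a scalar. We normalize it to be the identity on the line $P/\mm P$. This defines an action of $O$ on $P$.

The left $F$-module $P^O$ is a summand of $P$, so it is MCM and hence reflexive. Choose an invariant element $p_0\notin\mm P$. For any $p\in P^O$ we have $zp=ap_0$ with $0\ne z\in Z$ and $a\in A$, and invariance forces $a\in F$. So $P^O$ has rank one. The ring $A_\nn$ is local, so $P_\nn=A_\nn p_0$ by Nakayama's lemma. Hence $(P^O)_\nn=F_\nn p_0$. Applying (F5) to $F$, we find $p_1$ with $P^O=Fp_1$. Then also $P_\nn=A_\nn p_1$.

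We show that $P=Ap_1$. Write $A^\chi$ and $P^\chi$ for the eigenspaces of a character $\chi$ of $O$. The characters with $A^\chi\ne0$ form a group, since $A$ is a domain. This group contains all characters, since the action is faithful. Choose a nonzero homogeneous $a_\chi\in A^\chi$. Its reduced norm is a nonzero homogeneous element $z_\chi=a_\chi a'_\chi$ of $Z$, with $a'_\chi\in A^{\chi^{-1}}$. Thus
\[
z_\chi P^\chi\subseteq a_\chi P^O\subseteq Ap_1.
\]
So $z=\prod_\chi z_\chi$ annihilates $P/Ap_1$. A height one prime containing $z$ is homogeneous, hence contained in $\nn$. It follows that $P$ and $Ap_1$ agree at every height one prime. Both are reflexive, so $P=Ap_1$ is free.
\end{proof}

\section{The classification for quantum matrices}\label{sec:matrices}

Let $A=\Mat$, where $\lambda\ne1$ and all $p_{ij}$ are roots of unity. It is an iterated Ore extension of $\kk$, so it is noetherian of global dimension $n^2$ \cite{AST,BG}. Let $N$ be a common multiple of the orders of the parameters. Since $1+\lambda+\dots+\lambda^{N-1}=0$, the relations \eqref{eq:relations} show that each $x_{ij}^N$ is central. Hence $A$ is a regular PI algebra and $\dim Z=n^2$.

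\begin{lemma}\label{lem:origin}
One has $\Pic(A)=\Pic_0(A)$.
\end{lemma}
\begin{proof}
Let $V=A/\mathfrak a$ be a one-dimensional module, on which $x_{ij}$ acts by $\alpha_{ij}$. The space $\Ext^1_A(V,V)$ is dual to $\mathfrak a/\mathfrak a^2$, which is spanned by the $n^2$ elements $x_{ij}-\alpha_{ij}$. These are independent when $\mathfrak a=\mm$.

Suppose some $\alpha_{ij}$ is nonzero. As noted in \cite[Section~6]{Jin}, the condition $\lambda\ne1$ provides a generator $x_{st}$ with $x_{ij}x_{st}=cx_{st}x_{ij}$ and $c\ne1$. This forces $\alpha_{st}=0$ and $(1-c)\alpha_{ij}x_{st}\in\mathfrak a^2$. So $A/\mm$ is the only one-dimensional module $V$ with $\dim\Ext^1_A(V,V)=n^2$.

Let $P\in\Pic(A)$. The functor $P\otimes_A-$ preserves extension groups. It also preserves dimensions of modules, because $P$ is stably free of rank one. Hence $P/P\mm\cong A/\mm$, which gives $\mm P\subseteq P\mm$. Both subspaces have codimension one, so they are equal.
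\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:matrices}]
(1) The descriptions of $\Pic(A)$ and $\Hone(A)$ follow from Lemma~\ref{lem:origin}, \eqref{eq:split} and Theorem~\ref{thm:main}. By Morita theory, $\Out(M_r(A))$ is the subgroup of those $P\in\Pic(A)$ with $P^r\cong A^r$ as left modules. The module $P^r$ is stably free of rank $r>\dim Z$. It is therefore free, by Bass's cancellation theorem \cite[Section~9]{Bass}.

(2) Lemma~\ref{lem:origin} and \eqref{eq:split} give $\Aut(A)=\UAut(A)\rtimes\Autgr(A)$. Apply Theorem~\ref{thm:main}(3).

(3) Let $n=2$ and let $D$ be the quantum determinant. Conjugation by each of the normal elements $x_{12}$, $x_{21}$ and $D$ multiplies the generators by roots of unity. These three automorphisms generate a finite abelian group $O$ acting trivially on $Z$. By Proposition~\ref{prop:free}, it suffices to show that $A^O$ is commutative.

The elements $x_{11},x_{12},x_{21},D$ commute up to scalars, and $x_{22}\in x_{11}^{-1}(D+\kk x_{12}x_{21})$. So $A$ lies in the span of the Laurent monomials in these four elements. Commutation defines an alternating bicharacter on the lattice $\mathbb Z^4$ of exponents. Let $W$ be spanned by the last three basis vectors. Then $A^O$ lies in the span of the monomials with exponents in $W^\perp$. On $W^\perp$, the bicharacter factors through
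\[
W^\perp/(W\cap W^\perp)\hookrightarrow\mathbb Z^4/W\cong\mathbb Z.
\]
An alternating bicharacter on a cyclic group is trivial, so $A^O$ is commutative.
\end{proof}

\section{Specializations and examples}\label{sec:examples}

Let $A=\mathcal O_q(M_n(\kk))$, where $q$ has odd order $\ell\ge3$. The elements $X_{ij}=x_{ij}^\ell$ generate a central polynomial ring $Z_0$. The $\ell$th power of a quantum minor is the corresponding minor of $(X_{ij})$ \cite[Chapter~7]{PW}. Let $b_i$ and $c_i$ be the upper right and lower left quantum minors of size $i$, with $b_n=D$ and $c_0=1$. By \cite{JZ}, $Z$ is generated over $Z_0$ by $D$ and the products $b_i^rc_{n-i}^{\ell-r}$, where $0<i<n$ and $0<r<\ell$. Defining relations are given in \cite{GL}.

\begin{corollary}\label{cor:single}
For every $n\ge2$, the set $\Delta$ is empty, and
\[
\Pic(A)\cong\UAut(Z)\rtimes(\HH\rtimes\langle\tau\rangle),\qquad\Hone(A)\cong\Der(Z).
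\]
\end{corollary}
\begin{proof}
Let $y_{ij}$ be the largest quantum minor with consecutive rows and columns whose lower right entry is $x_{ij}$. These minors commute up to powers of $q$ \cite{Sco}. Put $y_{0j}=y_{i0}=1$. Laplace expansion shows that $y_{ij}-y_{i-1,j-1}x_{ij}$ involves only lexicographically earlier generators. Comparing leading terms, we see that the ordered monomials in the $y_{ij}$ are linearly independent.

Put $w=\prod_{i\le n,\,j<n}y_{ij}^\ell$. The elements $u_i=b_ic_{n-i}^{-1}$, $1\le i\le n$, are central in $A[w^{-1}]$. Solving successively for the $x_{ij}$ gives
\begin{equation}\label{eq:cylinder}
A[w^{-1}]=T[u_1,\dots,u_n],
\end{equation}
where $T$ is the quantum torus on the $y_{ij}$ with $j<n$. A quantum torus at a root of unity is Azumaya. So every $\pp\in\Delta$ contains $w$. It also contains $\tau(w)$ and the image $w'$ of $w$ under the anti-automorphism $x_{ij}\mapsto x_{n+1-i,n+1-j}$.

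The prime $\pp\cap Z_0$ has height one, so $w$, $\tau(w)$ and $w'$ would share an irreducible factor in $Z_0$. This factor is a minor of $(X_{ij})$. The factors of $w$ avoid column $n$, and those of $\tau(w)$ avoid row $n$. Each factor of $w'$ involves row $n$ or column $n$. Hence $\Delta=\emptyset$. Now apply Theorem~\ref{thm:matrices} and the equality $\Autgr(A)=\HH\rtimes\langle\tau\rangle$ from \cite{Jin}.
\end{proof}

\begin{example}[The two-by-two case]
For $n=2$, the center is
\[
Z=\bigl(\kk[X,Y,D,b,c]/(XY-D^\ell-b^\ell c^\ell)\bigr)^{\mu_\ell}.
\]
Here $\zeta\in\mu_\ell$ multiplies $b$ and $c$ by $\zeta$ and fixes the other variables. The degrees of $X,Y,D,b,c$ are $\ell,\ell,2,1,1$. By Theorem~\ref{thm:matrices}(3), every unipotent automorphism of $Z$ extends to exactly one unipotent automorphism of $A$, and
\[
\Aut(\mathcal O_q(M_2(\kk)))\cong\UAut(Z)\rtimes(\HH\rtimes\langle\tau\rangle).
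\]
\end{example}

\begin{example}[Polynomial automorphisms]\label{ex:polynomial}
Let $\theta(u_i)=u_i+h_i(u)$ be a unipotent automorphism of $\kk[u_1,\dots,u_n]$ with its standard grading. Put $v=w^m$, and define a $T$-linear automorphism of the ring \eqref{eq:cylinder} by
\[
\widetilde\theta(u_i)=u_i+v^{-1}h_i(vu_1,\dots,vu_n).
\]
Write a generator as $x_{ij}=\sum_\alpha t_\alpha u^\alpha$ with $t_\alpha\in T$. Then $\widetilde\theta(x_{ij})-x_{ij}$ is a linear combination of elements
\[
t_\alpha v^eu^\beta=t_\alpha w^{(m-1)e-|\alpha|}(wu)^\beta,\qquad e\ge1,\quad|\beta|=|\alpha|+e\ge2.
\]
Since $wu_i\in\mm$, these lie in $A_{\ge2}$ once $m$ is large, independently of $\theta$. Thus $\theta\mapsto\widetilde\theta$ embeds $\UAut(\kk[u_1,\dots,u_n])$ in $\UAut(A)$.
\end{example}

\begin{remark}[The specialization $\lambda=1$]
Let $A$ be any PI skew polynomial ring, for example $\Mat$ with $\lambda=1$ and all $p_{ij}$ roots of unity. The conjugations by the generators generate a finite abelian group with fixed ring $Z$. Proposition~\ref{prop:free} gives $\UAut(A)\cong\UAut(Z,\Delta)$.
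\end{remark}

\begin{remark}[The remaining question]
By Theorem~\ref{thm:main}(1), an element of $\UAut(Z,\Delta)$ extends to a unipotent automorphism of $A$ exactly when its bimodule is free. Nonfree projective modules of rank one already exist over polynomial rings in two variables over noncommutative division rings \cite{OS}. We know no regular PI algebra with a nonfree invertible bimodule. If there is none for $\Mat$, then Theorem~\ref{thm:matrices}(3) holds for all $n$.
\end{remark}

\end{document}
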